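# Algebraically stable methods of stage order 2s from s independent backward Euler solves

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $s$ we construct a time-stepping method whose step consists of $s$ independent backward Euler solves and linear combinations. It is algebraically stable and L-stable, and has order and stage order $2s$. On one-sided Lipschitz problems in Hilbert space it converges with order $2s$, with a constant that involves no derivative or Lipschitz constant of the vector field. Thus nonlinear stability imposes no order barrier on diagonally implicit general linear methods, in contrast with the barriers two for multistep methods and four for diagonally implicit Runge–Kutta methods. The value $2s$ is optimal even among fully implicit methods. We also give contractive variable-step methods of every order and a starting procedure that is uniform in the stiffness.

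## 1. The problem and previous results

Let $X$ be a real Hilbert space. Consider $u'=f(t,u)$ on $[0,T]$, where each $f(t,\cdot)$ is defined on a subset of $X$ and

$$\langle f(t,y)-f(t,z),\,y-z\rangle\le\beta|y-z|^2,\qquad \beta\ge0. \tag{1}$$

An *Euler solve* is the solution of $y-\tau f(t,y)=a$ for given $t$, $a\in X$ and $\tau>0$ with $\tau\beta<1$. The solution is unique by (1). We assume that it exists, which is automatic if $f(t,\cdot)$ is continuous on $X$. Unbounded operators are allowed.

One would like a stiff integrator to have four properties:

1. It has arbitrarily high order.
2. It needs only a fixed number of Euler solves per step.
3. It is contractive for every step size when $\beta=0$.
4. It is B-convergent with its full order: the error constant depends on the problem only through $\beta$, $T$ and derivatives of $u$.

Koyaguerebo-Imé and Bourgault [1] pursue this goal by deferred correction. They obtain order $2s$ with $s$ solves per step and prove decay on the scalar test equation. They do not obtain contractivity, and their error constant depends on bounds for derivatives of $f$.

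The best previous results with nonlinear stability are as follows.

- A-stable multistep and one-leg methods have order at most two (Dahlquist [2, 3]).
- Algebraically stable diagonally implicit Runge–Kutta (DIRK) methods have order at most four (Hairer [4]). Any DIRK method has stage order at most two.
- The $s$-stage Gauss and Radau IIA methods are algebraically stable and B-convergent of order $s$, but their stages are fully coupled [5, §IV.15]. Algebraically stable Runge–Kutta methods exceed their stage order on the class (1) only in low-order cases [6].
- Hewitt and Hill constructed algebraically stable diagonally implicit general linear methods of order four and stage order two [7]. They also found an algebraically stable two-stage method of order four and stage order three [8]. Numerical searches have given approximately algebraically stable methods up to order four [9].

More is known under weaker requirements. There are A-stable parallel block methods of order four [10] and A-stable DIRK methods of order eight [11]. Schmitt [12] proved that A-stable peer methods of order $s-1$ exist for all $s$, and gave diagonally implicit and parallel examples for $s=3,4$. For semilinear problems, recent work gives DIRK methods of order five without order reduction [13] and $L(\alpha)$-stable peer methods of order $s+1$ [14].

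I know of no previous algebraically stable diagonally implicit method of order above four. This paper obtains all four properties at every order.

## 2. Results

An $s$-stage general linear method with state $y_n\in X^r$ is

$$Y=AF+Uy_n,\qquad F_i=hf(t_n+c_ih,Y_i),\qquad y_{n+1}=Vy_n+BF. \tag{2}$$

If $A=\gamma I$, its stages are $s$ independent Euler solves with the same parameter $\gamma h$.

Let $\Pi_q$ be the real polynomials of degree at most $q$. Write $(Sp)(x)=p(x+1)$ and $p(c)=(p(c_i))_{i=1}^s$. The method has **stage order $q$** if there is a linear map $Z:\Pi_q\to\mathbb R^r$ such that

$$p(c)=Ap'(c)+UZp,\qquad ZSp=VZp+Bp'(c)\qquad(p\in\Pi_q). \tag{3}$$

These are the usual conditions for order and stage order both at least $q$.

The method is **algebraically stable** [15] if there are a positive definite quadratic form $G$ and weights $w_i>0$ with $\sum w_i=1$ such that

$$G(Vy+BF)\le G(y)+2\langle AF+Uy,F\rangle_w\quad\text{for all }y,F. \tag{4}$$

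Here $\langle Y,F\rangle_w=\sum w_i\langle Y_i,F_i\rangle$. For $\beta=0$, (4) implies that the $G$-distance between two numerical solutions never increases, whatever $h$ is.

Real linear maps and quadratic forms act on $X$-valued vectors with the same coefficients. Identities and inequalities between quadratic forms carry over, by expansion in an orthonormal basis. This includes $X=\mathbb C$, viewed as a real Hilbert space.

The stability matrix is $M(z)=V+zB(I-zA)^{-1}U$. Algebraic stability implies A-stability. An A-stable method is **L-stable** if $M(\infty)$ is nilpotent.

**Theorem 1 (existence).** *For every $s\ge1$ and $\gamma>1/2$ there are algebraically stable $s$-stage methods with $A=\gamma I$ and stage order $2s$, in each of two forms.*

*(a) A Nordsieck method with $r=2s+1$. The spectral radius of $M(z)$ is less than one for all $z\ne0$ with $\operatorname{Re}z\le0$, and for $z=\infty$.*

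*(b) An L-stable block method, with some finite $k$ and real $s\times s$ matrices $K_j$:*

$$Y_i^n-\gamma h f(t_n+c_ih,Y_i^n)=\sum_{j=1}^k (K_jY^{n-j})_i,\qquad i=1,\dots,s. \tag{5}$$

*The nodes $c_i$ can be taken to be integers. Alternatively, for $\gamma=1$, they can be taken in $[-3s,3s]$.*

BDF2 is a method of the form (5) with $s=1$. The theorem extends its stability properties, and its two orders per solve, to every even order.

**Theorem 2 (B-convergence from the initial value alone).** *For either method there is a constant $C$, depending only on the method, with the following property. Let $u\in C^{2s+1}([0,T];X)$ solve a problem satisfying (1). Let $N\ge C$, $h=T/N$ and $Ch\beta\le1$. With the starting procedure of Section 7, the method uses $u(0)$ and at most $sN+C\log N$ Euler solves, all at times in $[0,T]$. It produces a piecewise polynomial $\tilde u$ with*

$$\sup_{[0,T]}|\tilde u-u|\le \frac{Ce^{C\beta T}}{N^{2s}}\left(T^{2s}\int_0^T|u^{(2s+1)}|\,dt+T\max_{[0,T]}|u'|\right).$$

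The next theorem determines the admissible nodes, apart from a boundary case. Fix $c$, $w$ and $\gamma>0$. On polynomials, $S-I$ is surjective and its kernel consists of the constants. Hence there is a unique linear functional $L$ with

$$L(Sg-g)=\sum_i w_i\,g'(c_i)\quad\text{for all polynomials }g. \tag{6}$$

Taking $g=x$ gives $L(1)=1$. Define

$$R_0(p)=L(p^2)-\frac1{2\gamma}\,|p(c)-\gamma p'(c)|_w^2 .$$

**Theorem 3 (criterion and barrier).** *Let $m\ge1$.*

*(a) If $R_0$ is positive definite on $\Pi_{m-1}$, then algebraically stable methods of both forms in Theorem 1 exist with these $c,w,\gamma$ and with stage order $2m$. The Nordsieck method has $r=2m+1$.*

*(b) If an algebraically stable $s$-stage method, with any matrix $A$, has stage order $2m-1$, then $m\le s$. If also $A=\gamma I$, then $R_0\ge0$ on $\Pi_{m-1}$.*

*In particular, no algebraically stable $s$-stage method has stage order $2s+1$.*

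The order $2s$ also equals the Daniel–Moore bound on the classical order of A-stable $s$-stage methods, proved in [16].

## 3. The Nordsieck method

The state is a polynomial $P_n(x)\approx u(t_n+hx)$. We first show that a suitable energy on polynomials determines a stable step, and then construct the energy. Put

$$a(p)=p(c)-\gamma p'(c),\qquad b(p)=p(c)+\gamma p'(c).$$

A quadratic form and its symmetric bilinear form are denoted by the same letter.

**Lemma 4.** *Let $Q,Q^+$ be quadratic forms on $\Pi_q$ such that*

$$Q^+(p)-Q(p)=2\langle p(c),p'(c)\rangle_w, \tag{7}$$

$$R(p):=Q(p)-\frac1{2\gamma}|a(p)|_w^2\quad\text{is positive definite}. \tag{8}$$

*Then $Q$ and $Q^+$ are positive definite. Given $P$ and $F$, put $Y=a(P)+\gamma F$ and $d=F-P'(c)$. Define $\delta\in\Pi_q$ by*

$$Q^+(\delta,p)=\langle d,b(p)\rangle_w\qquad(p\in\Pi_q). \tag{9}$$

*Then*

$$Q^+(P+\delta)=Q(P)+2\langle Y,F\rangle_w-D(d), \tag{10}$$

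*where $D$ is a positive definite quadratic form.*

*Proof.* We have $Q\ge R$. Since $|b(p)|_w^2-|a(p)|_w^2=4\gamma\langle p(c),p'(c)\rangle_w$, we also have

$$Q^+(p)=R(p)+\frac1{2\gamma}|b(p)|_w^2. \tag{11}$$

So both forms are positive definite, and $\delta$ is a well-defined linear function of $d$.

From $Y=P(c)+\gamma d$ and $F=P'(c)+d$ we get

$$2\langle Y,F\rangle_w=Q^+(P)-Q(P)+2\langle d,b(P)\rangle_w+2\gamma|d|_w^2 .$$

By (9),

$$Q^+(P+\delta)=Q^+(P)+2\langle d,b(P)\rangle_w+Q^+(\delta).$$

Thus (10) holds with $D(d)=2\gamma|d|_w^2-Q^+(\delta)$. Using (11) and $Q^+(\delta)=\langle d,b(\delta)\rangle_w$, this can be written as

$$D(d)=R(\delta)+\frac1{2\gamma}|b(\delta)-2\gamma d|_w^2 .$$

This is nonnegative. If it vanishes, then $\delta=0$, and hence $d=0$. ∎

The form $Q(p)=L(p^2)$ satisfies (7) with $Q^+(p)=Q(Sp)$, but it is not positive in high degrees. The next lemma repairs this in all degrees from $m$ to $2m$ without changing (7). It is the source of the two orders per stage.

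**Lemma 5.** *If $R_0$ is positive definite on $\Pi_{m-1}$, there is a form $Q$ on $\Pi_{2m}$ satisfying (7) and (8) with $Q^+(p)=Q(Sp)$.*

*Proof.* For $m\le j\le2m$ and $p\in\Pi_{2m}$, put

$$I_j(p)=\sum_{l=0}^{2j}(-1)^{j-l}p^{(l)}(x)\,p^{(2j-l)}(x).$$

Its derivative in $x$ telescopes to $2(-1)^jp\,p^{(2j+1)}=0$. Hence $I_j(p)$ is independent of $x$, and $I_j(Sp)=I_j(p)$. By (6), applied to $g=p^2$, the form

$$Q(p)=L(p^2)+\sum_{j=m}^{2m}\alpha_jI_j(p) \tag{12}$$

satisfies (7) for all real $\alpha_j$. The corresponding form in (8) is $R=R_0+\sum\alpha_jI_j$.

On $\Pi_j$ we have $I_j(p)=(p^{(j)})^2$. Suppose that $R_0+\sum_{l<j}\alpha_lI_l$ is positive definite on $\Pi_{j-1}$, as it is for $j=m$. In the monomial basis of $\Pi_j$, adding $\alpha_jI_j$ changes only the last diagonal entry, by $\alpha_j(j!)^2$. For large $\alpha_j$ the Schur complement is positive, so the new form is positive definite on $\Pi_j$. Choose $\alpha_m,\dots,\alpha_{2m}$ successively in this way. ∎

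**The method.** With this $Q$ and $q=2m$, one step is:

1. Solve $Y_i-\gamma hf(t_n+c_ih,Y_i)=P_n(c_i)-\gamma P_n'(c_i)$ independently for $i=1,\dots,s$.
2. Form the defect $d=(Y-P_n(c))/\gamma$ and the correction $\delta$ from (9).
3. Set $P_{n+1}=S(P_n+\delta)$.

This has the form (2) with $A=\gamma I$ and $r=2m+1$. If $F=P_n'(c)$, then $d=0$, $Y=P_n(c)$ and $P_{n+1}=SP_n$. So (3) holds with $Z$ the identity. Equation (10) becomes

$$Q(P_{n+1})=Q(P_n)+2\langle Y,F\rangle_w-D(d), \tag{13}$$

which gives (4) with $G=Q$.

It remains to bound the spectral radius. On the test equation, $F=zY$, and for $z=\infty$ this is replaced by $Y=0$. For $\operatorname{Re}z\le0$ or $z=\infty$ we therefore have $\langle Y,F\rangle_w\le0$.

Suppose $M(z)P=\zeta P$ with $P\ne0$ and $|\zeta|\ge1$. Then (13) forces $d=0$, so $SP=\zeta P$. Since $S$ is unipotent, $\zeta=1$ and $P$ is constant. Then $F=0$ and $Y_i=P\ne0$, which is possible only for $z=0$. This proves the Nordsieck part of Theorem 3(a).

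## 4. The L-stable block method

We eliminate the polynomial from the Nordsieck method, which gives a differentiation formula with infinite memory. We then truncate that formula while preserving its order and its positivity.

### 4.1 Elimination

Regard $Y$ as the input of a step. Then

$$F=\gamma^{-1}(Y-a(P)),\qquad P^+=MP+\Theta Y,$$

where $\Theta$ is a real linear map and $M=M(\infty)$ has spectral radius less than one. The matrix function

$$\Lambda(\xi)=\gamma^{-1}\bigl(I-\xi\,a\,(I-\xi M)^{-1}\Theta\bigr)=\sum_{j\ge0}\Lambda_j\xi^j$$

is therefore analytic on a disc of radius greater than one. It satisfies

$$\Lambda_0=\gamma^{-1}I,\qquad \sum_{j\ge0}\Lambda_j\,p(c-j)=p'(c)\quad(p\in\Pi_q). \tag{14}$$

To see the second identity, note that exactness gives $Sp=Mp+\Theta p(c)$. Apply this to $S^{-1}p,S^{-2}p,\dots$. Since $S^{-j}p$ grows only polynomially, we obtain $p=\sum_{j\ge1}M^{j-1}\Theta\,p(c-j)$. The sum in (14) is thus $(p(c)-a(p))/\gamma=p'(c)$.

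Let $W=\operatorname{diag}(w_i)$ and $H(\xi)=W\Lambda(\xi)+\Lambda(\xi)^*W$. We claim that $H(\xi)$ is positive definite for $|\xi|=1$, $\xi\ne1$.

Given $Y\in\mathbb C^s$, put $P=\xi(I-\xi M)^{-1}\Theta Y$. Then $P^+=\xi^{-1}P$ and $F=\Lambda(\xi)Y$. By (13),

$$Y^*H(\xi)Y=D(d)\ge0.$$

If this vanishes, then $d=0$ and $SP=\xi^{-1}P$. As $\xi\neq1$, this forces $P=0$, and so $Y=P(c)=0$. The claim follows.

### 4.2 Truncation

On the unit circle, $H$ is bounded, and $\det H$ is real analytic and positive away from $1$. A zero of $\det H$ at $1$ therefore has finite order. Hence there are an integer $\nu>q$ and $\eta>0$ such that

$$H(\xi)\succeq2\eta|1-\xi|^\nu I\qquad(|\xi|=1).$$

By Hermite interpolation at $0$ and $1$, write

$$\Lambda(\xi)=\Lambda_\circ(\xi)+\xi(1-\xi)^\nu\Psi(\xi).$$

Here $\Lambda_\circ$ is a real matrix polynomial, and $\Psi$ is analytic on the same disc as $\Lambda$, with real Taylor coefficients. Replace $\Psi$ by a Taylor polynomial that is within $\eta/2$ of it, in operator norm, on the unit circle. Call the resulting polynomial $\tilde\Lambda$, and let $\tilde H=W\tilde\Lambda+\tilde\Lambda^*W$.

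The factor $\xi$ preserves the first identity in (14). The factor $(1-\xi)^\nu$ preserves the second, since $\nu$-th differences annihilate $\Pi_q$ and all series converge absolutely. Since $\|W\|\le1$, we also have $\tilde H\succeq\eta|1-\xi|^\nu I$. Choose $k\ge\max(\nu,\deg\tilde\Lambda)$ and put $\eta'=2^{\nu-2k}\eta$. Then

$$\tilde H(\xi)\succeq\eta'|1-\xi|^{2k}I\qquad(|\xi|=1). \tag{15}$$

Define the method by

$$\sum_{j=0}^k\tilde\Lambda_jY^{n-j}=F^n .$$

This is (5) with $K_j=-\gamma\tilde\Lambda_j$ and state $y_n=(Y^{n-1},\dots,Y^{n-k})$. By (14) it satisfies (3) with

$$Zp=(p(c-1),\dots,p(c-k)).$$

This $Z$ is injective because $k>q$. At $z=\infty$ the new block is zero and the old blocks are shifted, so the stability matrix there is nilpotent.

### 4.3 Algebraic stability

We use the factorization argument behind the equivalence of A-stability and G-stability [3; 5, §V.6].

The matrix Fejér–Riesz theorem [17] states that a matrix trigonometric polynomial of degree at most $k$ that is positive semidefinite on the unit circle equals $\Gamma(\xi)^*\Gamma(\xi)$ there, for some matrix polynomial $\Gamma(\xi)=\sum_{j=0}^k\Gamma_j\xi^j$. By (15) we may apply it to $\tilde H-\eta'|1-\xi|^{2k}I$. Consider the Hermitian form

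$$\sum_{i,j=0}^kv_i^*C_{ij}v_j:=2\operatorname{Re}\Bigl(v_0^*W\sum_j\tilde\Lambda_jv_j\Bigr)-\Bigl|\sum_j\Gamma_jv_j\Bigr|^2-\eta'\Bigl|\sum_j(-1)^j\tbinom kj v_j\Bigr|^2 .$$

It vanishes whenever $v_j=\xi^jv$ with $|\xi|=1$. Hence every block diagonal of $(C_{ij})$ sums to zero.

Put $G_{ij}=\sum_{l=0}^{\min(i,j)}C_{i-l,j-l}$. Then $G_{ij}=0$ if $i=k$ or $j=k$, and the form equals $G(v_0,\dots,v_{k-1})-G(v_1,\dots,v_k)$. For arbitrary real $Y^n$, with $F^n=\sum_j\tilde\Lambda_jY^{n-j}$ and $\nabla$ the backward difference, it follows that

$$G(y_{n+1})\le G(y_n)+2\langle Y^n,F^n\rangle_w-\eta'|\nabla^kY^n|^2 . \tag{16}$$

To see that $G$ is positive definite, take any $y_0$ and set $Y^0=\dots=Y^{k-1}=0$. Then $y_k=0$, and summing (16) gives

$$G(y_0)\ge\eta'\sum_{n=0}^{k-1}|\nabla^kY^n|^2 .$$

If the sum vanishes, the terms $n=k-1,k-2,\dots,0$ give $Y^{-1}=0$, $Y^{-2}=0,\dots,Y^{-k}=0$ in turn. So $G$ is positive definite, and (16) implies (4). This completes the proof of Theorem 3(a). ∎

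## 5. Admissible nodes: proof of Theorem 1

By Theorem 3(a), it suffices to make $R_0$ positive definite on $\Pi_{s-1}$.

**Integer nodes, any $\gamma>1/2$.** Let $B_j$ be the Bernoulli numbers, defined by $z/(e^z-1)=\sum B_jz^j/j!$. Since $S=e^{d/dx}$ on polynomials, (6) gives

$$L(g)=\sum_iw_i\sum_{j\ge0}\frac{B_j}{j!}\,g^{(j)}(c_i). \tag{17}$$

Take $w_i=1/s$ and $c_i=\kappa i$, and write $p(x)=\hat p(x/\kappa)$. As $\kappa\to\infty$, the coefficients of $R_0$ as a form in $\hat p\in\Pi_{s-1}$ converge to those of

$$\Bigl(1-\frac1{2\gamma}\Bigr)\frac1s\sum_{i=1}^s\hat p(i)^2 .$$

This limit is positive definite, so every sufficiently large integer $\kappa$ works.

**Two identities.** For any nodes and weights, put $\varphi(\theta)=L\bigl(p(\cdot+\theta)^2\bigr)$. Applying (6) to an antiderivative of $p^2$, and to $p^2$ itself, gives

$$\int_0^1\varphi\,d\theta=|p(c)|_w^2,\qquad R_0(p)=\frac{\varphi(0)+\varphi(1)}2-\frac{|p(c)|_w^2}{2\gamma}-\frac\gamma2|p'(c)|_w^2 . \tag{18}$$

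**Nodes in $[-3s,3s]$, $\gamma=1$.** Let $\mathcal N$ be normal with mean zero and variance $2s$. Let $\mathcal U$ be independent of it and uniform on $[0,1]$. Take $(c,w)$ to be the $s$-point Gauss rule for the law of $\mathcal N+\mathcal U$. For $g\in\Pi_{2s}$,

$$\sum w_ig'(c_i)=\mathbb E\,g'(\mathcal N+\mathcal U)=\mathbb E\,(Sg-g)(\mathcal N).$$

Hence $L(g)=\mathbb E\,g(\mathcal N)$ on $\Pi_{2s-1}$.

Let $0\neq p\in\Pi_{s-1}$, so that $\varphi(\theta)=\mathbb E\,p(\mathcal N+\theta)^2>0$. Expansion in Hermite polynomials gives

$$\mathbb E\,p'(\mathcal N+\theta)^2\le\frac{s-1}{2s}\varphi(\theta)\le\frac{\varphi(\theta)}2,\qquad \mathbb E\,p''(\mathcal N+\theta)^2\le\frac{\varphi(\theta)}4 .$$

By Cauchy–Schwarz, $\varphi''\ge2\,\mathbb E\,(pp'')(\mathcal N+\theta)\ge-\varphi$. With $\Phi=\int_0^1\varphi$, it follows that

$$\frac{\varphi(0)+\varphi(1)}2=\Phi+\int_0^1\frac{\theta(1-\theta)}2\varphi''\,d\theta\ge\frac78\Phi .$$

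Now (18), with its first identity applied to both $p$ and $p'$, gives

$$R_0(p)\ge\Bigl(\frac78-\frac12-\frac14\Bigr)\Phi>0 .$$

To locate the nodes, use Gaussian integration by parts:

$$\bigl|\mathbb E\,\mathcal Np(\mathcal N+\theta)^2\bigr|=4s\,\bigl|\mathbb E\,(pp')(\mathcal N+\theta)\bigr|\le\sqrt{8s(s-1)}\,\varphi(\theta).$$

Take $p$ to be the Lagrange basis polynomial of $c_i$ and apply the Gauss rule to $xp^2$ and $p^2$. This gives $|c_i|\le1+\sqrt{8s(s-1)}\le3s$. Theorem 1 is proved. ∎

**Example: stage order four with two solves.** Take $\gamma=1$, $c=(-1,1)$, $w=(\frac12,\frac12)$ and $(\alpha_2,\alpha_3,\alpha_4)=(\frac12,2,50)$ in (12). In the coordinates $(p,p'',p'''')(0)$ and $(p',p''')(0)$, formula (17) shows that $R$ is block diagonal with blocks

$$\begin{pmatrix}\frac12&\frac13&\frac{101}{180}\\[2pt] \frac13&\frac{11}{30}&-\frac{2047}{1008}\\[2pt] \frac{101}{180}&-\frac{2047}{1008}&50-\frac{17}{2160}\end{pmatrix},\qquad \begin{pmatrix}\frac16&-\frac{91}{180}\\[2pt] -\frac{91}{180}&\frac{2941}{1512}\end{pmatrix}.$$

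Their elimination pivots are $\frac12,\frac{13}{90},9.32\ldots$ and $\frac16,0.41\ldots$, all positive. The step of Section 3 is therefore an algebraically stable method of stage order four with rational coefficients.

## 6. The barrier: proof of Theorem 3(b)

The first part of the argument is a version of Schmitt's analysis of the rank defect of stability test matrices [12, §3]. The shift-invariant forms used in Lemma 5 also appear there, as the kernel of a Lyapunov map.

Let $q=2m-1$. On $\Pi_q$ put $Q(p)=G(Zp)$ and $\Delta(p)=Q(p)-L(p^2)$. By (3), (4) and (6),

$$\Omega(p):=\Delta(p)-\Delta(Sp)=Q(p)-Q(Sp)+2\langle p(c),p'(c)\rangle_w\ge0 .$$

Define the generating polynomial

$$\hat\Delta(z,\zeta)=\sum_{i,j\le q}\Delta\Bigl(\frac{x^i}{i!},\frac{x^j}{j!}\Bigr)z^i\zeta^j,$$

and define $\hat\Omega$ in the same way. Since $Se^{zx}=e^ze^{zx}$ as a power series in $z$,

$$\hat\Omega=(1-e^{z+\zeta})\hat\Delta\quad\text{in all total degrees at most }q .$$

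Suppose $\hat\Delta$ has a nonzero term of total degree at most $q-1$. Then $\hat\Omega\ne0$, and its lowest homogeneous part is divisible by $z+\zeta$.

On the other hand, let $j$ be the least index with $\Omega(x^j)\ne0$. Since $\Omega$ is positive semidefinite, all its rows and columns with index below $j$ vanish. The lowest homogeneous part of $\hat\Omega$ is therefore a nonzero multiple of $z^j\zeta^j$, which is not divisible by $z+\zeta$.

This contradiction shows that $\hat\Delta$ has no term of total degree at most $2m-2$. Hence

$$L(p^2)=G(Zp)\ge0\qquad(p\in\Pi_{m-1}). \tag{19}$$

Let $0\ne p\in\Pi_{m-1}$. The polynomial $\varphi$ in (18) is nonnegative by (19). It is nonzero, because $L(1)=1$ makes its leading coefficient that of $p^2$. Therefore $|p(c)|_w^2=\int_0^1\varphi>0$. So no nonzero element of $\Pi_{m-1}$ vanishes at all $s$ nodes, and $m\le s$.

If $A=\gamma I$, take $y=Zp$ and $F=-Uy/(2\gamma)$ in (4). Since $Uy=a(p)$ by (3), we obtain

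$$0\le G(Zp)-\frac1{2\gamma}|a(p)|_w^2=R_0(p).\qquad∎$$

**The nodes must spread over more than one step.** Suppose an algebraically stable method has $A=\gamma I$, $\gamma>0$, and stage order three. Then $R_0(1)\ge0$ gives $\gamma\ge\frac12$. If $\bar c$ and $v$ are the weighted mean and variance of the nodes, (18) gives

$$R_0(x-\bar c)=\Bigl(1-\frac1{2\gamma}\Bigr)v+\frac16-\frac\gamma2 .$$

For nodes in an interval of length one, $v\le\frac14$. The right side is then at most $\frac5{12}-\frac1{8\gamma}-\frac\gamma2\le-\frac1{12}$, a contradiction. The customary choice $c_i\in[0,1]$ therefore excludes all these methods.

## 7. Variable steps, starting values and convergence

Consider steps $t_{n+1}=t_n+h_n$ with ratio $\sigma=h_{n+1}/h_n$. Stage order now means (3) with $S$ replaced by $(S_\sigma p)(x)=p(1+\sigma x)$.

**Proposition 6 (variable steps).** *For every $q\ge1$ there is $\lambda\ge2$ with the following property. For each $\sigma$ with $|\sigma-1|\le1/\lambda$, there is a $q$-stage method of stage order $q$ with $A=\lambda I$, state in $\Pi_q$, $Z$ the identity, and nodes in $[-\lambda,\lambda+2]$. All these methods satisfy (4) with the same form*

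$$G(p)=\frac1{2\lambda}\int_{-\lambda}^{\lambda}p^2\,dx .$$

*For $\beta=0$ they are therefore contractive on every mesh whose step ratios lie in this range.*

*Proof.* By rescaling and equivalence of norms, there is $C_q$ independent of $\lambda$ such that

$$\max_{|x|\le2\lambda}|p-\lambda p'|^2\le C_q\,G(p)\qquad(p\in\Pi_q).$$

Take $\lambda=\max(2,C_q)$. Let $\mathcal X$ be uniform on $[-\lambda,\lambda]$ and put $\mathcal X^+=1+\sigma\mathcal X$. Then $0\le\mathcal X^+-\mathcal X\le2$, and this difference has mean one. Hence

$$\psi(x)=\mathbb P(\mathcal X\le x<\mathcal X^+)$$

is a probability density supported in $[-\lambda,\lambda+2]$. Let $(c,w)$ be its $q$-point Gauss rule. Since $\deg(pp')\le2q-1$,

$$G(S_\sigma p)-G(p)=\int2pp'\psi\,dx=2\langle p(c),p'(c)\rangle_w .$$

This is (7) for $Q=G$ and $Q^+=G\circ S_\sigma$. With $\gamma=\lambda$, the form in (8) satisfies $R\ge(1-C_q/(2\lambda))G\ge G/2$. Apply Lemma 4 and set $P_{n+1}=S_\sigma(P_n+\delta)$. Stage order and (4) follow as in Section 3. ∎

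The next lemma is the standard passage from algebraic stability and stage order to B-convergence. Let $\pi_n$ be the Taylor polynomial of degree $q$ of $x\mapsto u(t_n+h_nx)$ at $0$. Define the error by $e_n=G(y_n-Z\pi_n)^{1/2}$.

**Lemma 7.** *Consider a step with $A=\gamma I$ that satisfies (4) and has stage order $q\ge1$. Let $J$ be a compact interval containing $0$, $1$ and the nodes. If $t_n+h_nJ\subset[0,T]$ and $\gamma h_n\beta\le\frac12$, then*

$$e_{n+1}\le(1+C\beta h_n)(e_n+C\omega_n),\qquad \omega_n=h_n^q\int_{t_n+h_nJ}|u^{(q+1)}|\,dt .$$

*The constant $C$ depends only on the method and $J$. For the methods of Proposition 6 it is uniform in $\sigma$.*

*Proof.* Put $\varepsilon(x)=u(t_n+h_nx)-\pi_n(x)$. By Taylor's formula, $\varepsilon$ and its first $q$ derivatives are bounded by $C\omega_n$ on $J$. Define

$$\tilde y=y_n-Z\pi_n,\qquad E_i=Y_i-u(t_n+c_ih_n),\qquad g_i=F_i-h_nu'(t_n+c_ih_n).$$

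Subtracting (3), applied to $\pi_n$, from (2) gives

$$E+\varepsilon(c)=\gamma\bigl(g+\varepsilon'(c)\bigr)+U\tilde y,\qquad y_{n+1}-ZS_\sigma\pi_n=V\tilde y+B\bigl(g+\varepsilon'(c)\bigr).$$

By (1), $\langle E,g\rangle_w\le\beta h_n|E|_w^2$. Hence $\langle E-\gamma g,E\rangle_w\ge\frac12|E|_w^2$, and so $|E|_w\le2|E-\gamma g|_w$. The first equation then yields

$$|E|_w+|g|_w\le C(e_n+\omega_n).$$

Now (4) gives

$$\begin{aligned}G(y_{n+1}-ZS_\sigma\pi_n)&\le e_n^2+2\langle E+\varepsilon(c),\,g+\varepsilon'(c)\rangle_w\\&\le e_n^2+C\beta h_n(e_n+\omega_n)^2+C\omega_n(e_n+\omega_n)\\&\le(1+C\beta h_n)(e_n+C\omega_n)^2 .\end{aligned}$$

Finally, $\pi_{n+1}-S_\sigma\pi_n$ is the Taylor polynomial of $\varepsilon(1+\sigma x)$, so its coefficients are bounded by $C\omega_n$. The triangle inequality proves the estimate.

The constants involve only $q$, $\gamma$, $J$, $G\circ Z$, a bound for $\sigma$, and the norm of $U$ from the $G$-norm to the $w$-norm. All of these are uniform in Proposition 6. ∎

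**Proof of Theorem 2.** Let $q=2s$, and fix an integer $\ell\ge\max(1,\max_i|c_i|)$. Assume $N\ge2\ell$ and $\max(\gamma,\ell)\,h\beta\le\frac12$. Put

$$\mathcal E=h^q\int_0^T|u^{(q+1)}|\,dt+N^{-q}\,T\max|u'| .$$

*Starting phase.* Use Proposition 6 with $\sigma=1+1/\lambda$ on the mesh

$$\tau_j=\sigma^{j-j_*}\ell h,\qquad 0\le j\le j_*=\lceil q\log N/\log\sigma\rceil .$$

The step at $\tau_j$ is $\tau_j/\lambda$. With $J=[-\lambda,\lambda+2]$, its time window is $[0,2\tau_{j+1}]\subset[0,T]$. Its Euler parameter is $\tau_j\le\ell h$, so Lemma 7 applies.

Begin with the constant polynomial $u(0)$. By Taylor's formula on $[0,2\tau_0]$, its error is at most

$$2\tau_0\max|u'|+C\tau_0^q\int_0^T|u^{(q+1)}|\,dt\le C\mathcal E,$$

because $\tau_0\le\ell hN^{-q}$. The steps sum to at most $\ell h$, and $\sum_j\tau_j^q\le Ch^q$. Lemma 7 therefore bounds the error at time $\ell h$ by $C\mathcal E$. This phase uses $qj_*\le C\log N$ solves.

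Rescale the variable of the resulting polynomial by the fixed factor $\lambda/\ell$, so that it refers to the step $h$. Then apply the map $Z$ of the main method. This gives a state $y_\ell$ with $e_\ell\le C\mathcal E$.

*Main phase.* With $t_n=nh$, take the steps $n=\ell,\dots,N-\ell-1$, and apply Lemma 7 with $J=[-\ell,\ell]$. Every window lies in $[0,T]$, and each time belongs to at most $2\ell+1$ windows. Hence $\sum\omega_n\le C\mathcal E$, and

$$e_n\le Ce^{C\beta T}\mathcal E\qquad(\ell\le n\le N-\ell).$$

*Output.* For both methods $Z$ is injective. Fix a left inverse $Z^\dagger$. For $t\in[0,T]$, choose the nearest $t_n$ with $\ell\le n\le N-\ell$ and set

$$\tilde u(t)=(Z^\dagger y_n)\bigl((t-t_n)/h\bigr).$$

The argument lies in $J$. So $|\tilde u(t)-u(t)|\le C(e_n+\omega_n)\le Ce^{C\beta T}\mathcal E$. ∎

The rate is optimal for this smoothness, by the usual quadrature argument. Take $T=1$ and $f(t,y)=\phi(t)$. A deterministic algorithm with $n$ Euler solves sees $\phi$ at only $n$ points. It cannot distinguish $\phi=0$ from a sum of $n$ smooth bumps of width $1/(2n)$ and height $n^{-q}$ that avoid those points. The two solutions differ by a constant times $n^{-q}$, while $u'$ and $u^{(q+1)}$ stay bounded. Counted in Euler solves, stiff dissipative problems thus have the same order of complexity as quadrature.

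## 8. Limitations

The constants are independent of the problem and its dimension. I have not estimated their growth with $s$, nor bounded the number $k$ of past blocks in (5). The Nordsieck form stores only $2s+1$ vectors. The variable-step methods need $q$ solves for order $q$, twice as many as the constant-step methods. No numerical experiments are reported, and practical efficiency would require optimizing $c$, $w$, $\gamma$ and the $\alpha_j$.
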